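# Moore towers are $E_\infty$: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins and Davis–Lawson showed that a tower of generalized Moore spectra is an $E_\infty$-algebra in pro-spectra, as are its smash products with the $K(n)$-local and $T(n)$-local spheres. We give an elementary proof by writing down the operad that acts. It consists of all operations that preserve the unit, and each of its spaces is the limit of a tower of fibrations between contractible Kan complexes.

## 1. The theorem and earlier work

Fix a prime $p$ and an integer $n\geq 1$. Write $S$ for the sphere spectrum, $K(n)$ for Morava $K$-theory, and $T(n)$ for the telescope of a $v_n$-self-map of a finite spectrum of type $n$.

Following [DL, §6], a *Moore tower* is a tower $M_0\leftarrow M_1\leftarrow\cdots$ of generalized Moore spectra of type $n$ under $S$ with the following property.

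> **(M)** For every finite $p$-local spectrum $V$ of type at least $n$, the map $V\to\{V\wedge M_i\}_i$ is an isomorphism of pro-objects in the stable homotopy category.

Such towers exist by [HS, 4.22]. We use only the defining property (M) and the fact that each $M_i$ is finite of type $n$.

**Theorem** (Hopkins; Davis–Lawson [DL, Theorem 6.3]). *Let $\{M_i\}$ be any Moore tower.*

**(a)** *For every spectrum $E$, the tower $\{L_ES\wedge M_i\}$ is an $E_\infty$-algebra in pro-spectra. In particular, taking $E=S$, so is $\{M_i\}$.*

**(b)** *If $E=K(n)$ or $E=T(n)$, the homotopy limit of this algebra is $L_ES$.*

Here $L_E$ is Bousfield localization. Davis and Lawson state (a) for $E=S$, $K(n)$ and $T(n)$. We prove it in their sense: a simplicial $E_\infty$-operad acts strictly on a cofibrant and fibrant model of the tower. Their uniqueness statement and their corollary for Morava $E$-theory follow in §4.

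### Earlier proofs

I know of three approaches.

1. **Rigidity.** Davis and Lawson [DL] construct derived endomorphism operads in a class of model categories, and prove a lifting theorem using weak function objects. They then develop these function objects for pro-categories and verify the hypotheses for Moore towers. They credit the statement to Hopkins and an earlier $H_\infty$ version to Behrens.

2. **Idempotent algebras.** Lurie proves that an idempotent object of a symmetric monoidal $\infty$-category has a unique commutative algebra structure [Lu, 4.8.2.9]. This can be applied to the Moore tower in the $\infty$-category of pro-spectra. See [BEØ, Appendix A] for this point of view at height one, and [MW, §2.3] for pro-idempotent objects in general. It is the shortest earlier route I know. All the higher coherences come from Lurie's theorem, which rests on the theory of localizations of symmetric monoidal $\infty$-categories.

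3. **Structure at finite stages.** Burklund [Bu] constructs $E_m$-structures on suitable individual Moore spectra by obstruction theory. Li and Zhang [LZ, Proposition 2.1.4] assemble them into a tower with $m\to\infty$. This is a harder argument that gives finer information about particular towers.

### What is new

The contribution is the proof. For a suitable model $X$ of the tower, consider the spaces
$$P(k)=\{\,f\colon X^{\wedge k}\to X \mid f(1,\dots,1)=1\,\}.$$
They form an operad, which acts on $X$ by definition. We check directly that they are contractible, so there is no structure to lift, transfer or rectify.

The check consists of one application of Spanier–Whitehead duality and two applications of Quillen's axiom SM7. The duality calculation corresponds to verifying rigidity in approach 1 or idempotence in approach 2. The two applications of SM7 replace the rest of either argument. The proof uses no homotopy theory of pro-categories or of operads, no function objects for pro-spectra, no $\infty$-categories and no obstruction theory. It does not assume that $L_ES$ is an $E_\infty$-ring.

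The underlying idea is older. Using the operations compatible with a map to move algebra structures along it is standard [BM, CGMV], and $P$ is a suboperad of the endomorphism operad of the map $S\to X$ used in [DL]. The point here is that for a tower this suboperad can be computed by hand.

## 2. Conventions

As in [DL], spectra are symmetric spectra of simplicial sets with the flat stable model structure [HSS, Sh]. This is a stable, simplicial, symmetric monoidal model category with cofibrant unit $S$. We write $\operatorname{Map}$ for its simplicial mapping spaces. In the homotopy category, $[-,-]$ denotes morphisms, $F$ the function spectrum, and $D=F(-,S)$ the dual.

Axiom SM7 says that, for a cofibration $A\to B$ and a fibration $Y\to Z$, the map
$$\operatorname{Map}(B,Y)\to \operatorname{Map}(A,Y)\times_{\operatorname{Map}(A,Z)}\operatorname{Map}(B,Z)$$
is a Kan fibration. We also use that sequential colimits of simplicial sets preserve Kan fibrations and commute with fibers, loop spaces and homotopy groups.

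**Good towers.** Call a tower $X$ under $S$ *good* if each unit $\eta_i\colon S\to X_i$ is a cofibration and each map $X_i\to X_{i-1}$ is a fibration, where $X_{-1}=*$.

Every tower under $S$ is levelwise equivalent, under $S$, to a good one. First replace it by a tower $N$ of fibrations between fibrant spectra. Then, with $N_{-1}=*$, inductively factor
$$S\to X_{i-1}\times_{N_{i-1}}N_i$$
as a cofibration $S\to X_i$ followed by a trivial fibration. By induction $X_i\to N_i$ is a trivial fibration, and $X_i\to X_{i-1}$ is a fibration.

Directly from the definitions, a good tower is cofibrant and fibrant in the strict model structure on pro-spectra used in [DL, §4.1]. We mention that model structure only to match our statement with theirs.

**Algebras.** The endomorphism operad of the pro-spectrum $X$ is
$$\operatorname{End}_X(k)=\lim_j\ \operatorname*{colim}_i\ \operatorname{Map}(X_i^{\wedge k},X_j),\qquad k\geq0 .$$
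Its $m$-simplices are the pro-maps $\Delta^m_+\wedge X^{\wedge k}\to X$, and its composition is substitution.

An *$E_\infty$-operad* is a simplicial operad $O$ in which each $O(k)$ is weakly contractible with free $\Sigma_k$-action. As in [DL], an *$E_\infty$-algebra structure* on $X$ is a map from such an operad to $\operatorname{End}_X$.

## 3. The proof

### Part (a)

Put $L=L_ES$, and let $X$ be a good model of $\{L\wedge M_i\}$. For spectra $B$ and $Y$ under $S$, let $\operatorname{Map}_{S/}(B,Y)$ be the fiber of $\operatorname{Map}(B,Y)\to\operatorname{Map}(S,Y)$ over the unit of $Y$. Define
$$P_j(k)=\operatorname*{colim}_i\ \operatorname{Map}_{S/}(X_i^{\wedge k},X_j),\qquad P(k)=\lim_j P_j(k).$$

Thus $P(k)\subseteq\operatorname{End}_X(k)$ consists of the simplices $f$ with $f\circ\eta^{\wedge k}=\eta$. This condition holds for the identity, and it is preserved by substitution and by permuting the inputs. So $P$ is a suboperad of $\operatorname{End}_X$. We show that each $P(k)$ is a contractible Kan complex.

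**Step 1. For every spectrum $A$ and every $j$, restriction along the units is a bijection**
$$\operatorname*{colim}_i\,[A\wedge X_i,\,X_j]\xrightarrow{\ \cong\ }[A,\,X_j].\tag{1}$$

By duality, $X_j\simeq F(DM_j,L)$. In particular $X_j$ is $E$-local. Since $S\to L$ is an $E$-equivalence, we have natural bijections
$$[A\wedge X_i,\,X_j]\cong[A\wedge M_i,\,X_j]\cong[DM_j\wedge M_i,\,F(A,L)].$$
The spectrum $DM_j$ is finite of type $n$. By (M), restriction along the units therefore identifies the colimit of the last groups with $[DM_j,F(A,L)]\cong[A,X_j]$. This proves (1).

Now apply (1) to one smash factor at a time. Since the diagonal is cofinal in $\mathbb N^k$, we obtain
$$\operatorname*{colim}_i\,[\Sigma^tX_i^{\wedge k},\,X_j]\xrightarrow{\ \cong\ }[\Sigma^tS,\,X_j]\qquad\text{for all }t.\tag{2}$$

**Step 2. Each $P_j(k)$ is a contractible Kan complex.**

The space $P_j(k)$ is the fiber over $\eta_j$ of the restriction map
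$$\rho\colon\operatorname*{colim}_i\ \operatorname{Map}(X_i^{\wedge k},X_j)\to\operatorname{Map}(S,X_j).$$
The unit $S\to X_i^{\wedge k}$ is a composite of the cofibrations $X_i^{\wedge r}\wedge\eta_i$ for $0\le r<k$. So $\rho$ is a Kan fibration by SM7.

By (2), $\rho$ is a bijection on $\pi_0$ and on all homotopy groups based at the zero map. It is also equivalent to a loop map, because there is a weak equivalence $X_j\to\Omega Y$ with $Y$ fibrant. Hence $\rho$ is a weak equivalence. It is therefore a trivial fibration, and its fibers are contractible Kan complexes.

**Step 3. Each $P(k)$ is a contractible Kan complex.**

The map
$$\operatorname{Map}_{S/}(X_i^{\wedge k},X_{j+1})\to\operatorname{Map}_{S/}(X_i^{\wedge k},X_j)$$
is a base change of the SM7 map for $S\to X_i^{\wedge k}$ and $X_{j+1}\to X_j$. Taking the colimit over $i$ shows that $P_{j+1}(k)\to P_j(k)$ is a Kan fibration. By Step 2, every map in the tower
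$$\cdots\to P_1(k)\to P_0(k)\to *$$
is then a trivial fibration. So any map $\partial\Delta^m\to P(k)$, for $m\ge0$, extends over $\Delta^m$, one stage of the tower at a time.

**Conclusion.** To make the symmetric group actions free, take the product with the Barratt–Eccles operad $W$, where $W(k)=E\Sigma_k$. Then $P\times W$ is an $E_\infty$-operad, and
$$P\times W\to P\subseteq\operatorname{End}_X$$
is the required structure. $\square$

### Part (b)

This is standard, and we include the argument for completeness. Let $E$ be $K(n)$ or $T(n)$, and let $R$ be any $E$-local spectrum, for example $L_ES$. We show that the fiber $C$ of
$$R\to\operatorname*{holim}_i\,(R\wedge M_i)$$
is zero. Each $R\wedge M_i\simeq F(DM_i,R)$ is $E$-local, so $C$ is $E$-local.

Let $V$ be a finite spectrum of type $n$ with telescope $T(n)$. Smashing with $V$ commutes with homotopy limits. By (M), the map
$$\pi_*(V\wedge R)\to\{\pi_*(V\wedge R\wedge M_i)\}_i$$
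is a pro-isomorphism. The Milnor sequence therefore gives $V\wedge C\simeq0$.

Passing to the telescope gives $T(n)\wedge C\simeq0$. Since $K(n)_*V\neq0$, the Künneth isomorphism gives $K(n)\wedge C\simeq0$. Thus $C$ is both $E$-local and $E$-acyclic, so $C\simeq 0$. $\square$

This completes the proof of the theorem.

## 4. Complements

### Uniqueness

**Corollary 1** (compare [DL, Corollary 3.6]). *Let $X$ be as in §3, and let $O$ be a cofibrant $E_\infty$-operad, acting on $S$ through its commutative multiplication. The space of $O$-algebra structures on $X$ for which $\eta\colon S\to X$ is an algebra map is contractible.*

Here *cofibrant* means that maps out of $O$ lift through operad maps that are trivial Kan fibrations in each arity.

*Proof.* An action $O\to\operatorname{End}_X$ makes $\eta$ an algebra map exactly when it lands in $P$. So the $m$-simplices of the space in question are the operad maps $O\to P^{\Delta^m}$. By Step 3, the map $P^{\Delta^m}\to P^{\partial\Delta^m}$ is a trivial Kan fibration in each arity, for every $m\ge0$. Since $O$ is cofibrant, every map from $\partial\Delta^m$ to this space extends over $\Delta^m$. $\square$

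### Morava $E$-theory

**Corollary 2** (compare [DL, Corollary 6.4]). *For a commutative symmetric ring spectrum $R$, the tower $\{R\wedge M_i\}$ is an $E_\infty$-algebra in pro-spectra, functorially in $R$. If $R$ is $K(n)$-local or $T(n)$-local, its homotopy limit is $R$.*

*Proof.* Let $X$ be a good model of $\{M_i\}$, with operad $P$. Since $X_i$ is cofibrant, and hence flat, $R\wedge X_i$ represents the derived smash product. Let $f\in P(k)$ act by
$$(R\wedge X)^{\wedge k}\cong R^{\wedge k}\wedge X^{\wedge k}\xrightarrow{\ \mu_k\wedge f\ }R\wedge X,$$
where $\mu_k$ is the $k$-fold multiplication of $R$. This is an action of $P$, and hence of $P\times W$, and it is natural in $R$. The homotopy limit was computed in part (b). $\square$

The Goerss–Hopkins–Miller theorem [GH] makes the height $n$ Morava $E$-theories $E(k,\Gamma)$ into $K(n)$-local commutative ring spectra, functorially in $(k,\Gamma)$. So they lift functorially to the $E_\infty$-algebras $\{E(k,\Gamma)\wedge M_i\}$.

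### Adams towers

Steps 2 and 3 apply to any good tower satisfying (1), whether or not its terms are dualizable. For the sphere spectrum, this removes the dualizability hypothesis from the completion theorem of [DL, §7].

**Corollary 3.** *Let $B$ be any spectrum with a map $S\to B$ and a left unital multiplication in the homotopy category. Let $J$ be the fiber of $S\to B$. Then the Adams tower $\{S/J^{\wedge i}\}_i$ is an $E_\infty$-algebra in pro-spectra.*

*Proof.* We verify (1). By the cofiber sequences $J^{\wedge i}\to S\to S/J^{\wedge i}$, it suffices to show that
$$\operatorname*{colim}_i\,[J^{\wedge i}\wedge A,\,Z]=0\quad\text{for all }A$$
when $Z=S/J^{\wedge j}$. This condition on $Z$ is closed under extensions, and $S/J^{\wedge j}$ is built by finitely many extensions from the spectra $B\wedge J^{\wedge r}$ with $r<j$. So we may assume that $Z=B\wedge Y$ for some $Y$.

Using the multiplication, any map $C\to B\wedge Y$ extends along $C\to B\wedge C$. It therefore vanishes on $J\wedge C$. Taking $C=J^{\wedge i}\wedge A$ shows that every transition map in the colimit is zero. $\square$
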